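# Delocalized Simplicial Volume and Delocalized $L^2$-Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a homotopy invariant, the delocalized simplicial volume, to a closed oriented manifold and a conjugacy class in its fundamental group. On a hyperbolic manifold of any dimension greater than two, it is a dimensional constant times the length of the corresponding closed geodesic. We also show that the delocalized $L^2$-Betti numbers of a manifold with torsion-free fundamental group can be nonzero, and even transcendental. These results answer two questions of Lott. In one of our examples, the delocalized $L^2$-analytic torsion of an $L^2$-acyclic manifold converges for every metric but depends on the metric.

## 1. Introduction

Let $M^d$ be a closed oriented hyperbolic manifold with $d>2$. By Mostow rigidity, the homotopy type of $M$ determines its volume and the length of the closed geodesic in each free homotopy class. For the volume, there is a formula in terms of an invariant that makes sense for every closed oriented manifold. This is the identity $\|M\|=\operatorname{vol}(M)/v_d$ of Gromov and Thurston [5, 21], where $\|M\|$ is the simplicial volume and $v_d$ is the volume of a regular ideal simplex.

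Lott [11] asked for a topological invariant that does the same for the marked length spectrum. He introduced $L^2$-Betti numbers, $L^2$-torsion and $L^2$-eta invariants that are delocalized at a conjugacy class $\langle g\rangle$ of the fundamental group. He showed that for an odd-dimensional hyperbolic metric, the delocalized torsion determines the lengths. In even dimensions it vanishes. He also raised the following two questions.

1. Does the simplicial volume have a delocalized version?
2. If $\pi_1(M)$ is torsion-free, are the delocalized $L^2$-Betti numbers always zero?

The answer to the first question is yes. A fundamental cycle $c$ gives $\langle g\rangle$ a combinatorial length, obtained by counting crossings of the codimension-one faces of $c$. We define $\|M\|_{\langle g\rangle}$ to be the upper limit of this length as the norm of $c$ tends to $\|M\|$. It is a homotopy invariant, and its definition involves no metric. For hyperbolic $M$ with $d>2$ we prove that

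$$\|M\|_{\langle g\rangle}=\kappa_d\,l(g),$$

where $l(g)$ is the length of the closed geodesic and $\kappa_d>0$ is explicit. This gives an invariant of the kind sought in [11] in all dimensions greater than two, even or odd.

The answer to the second question is no. We give two examples.

1. There is a closed $5$-manifold with torsion-free fundamental group for which $b_{2,\langle g\rangle}=1$ for every Riemannian metric. It is $L^2$-acyclic and has positive Novikov–Shubin invariants. Its delocalized torsion always converges, but changes when the metric is rescaled.
2. There is a closed aspherical Riemannian $4$-manifold, a torus bundle over a surface of genus two, for which $b_{1,\langle g\rangle}=12/\pi^2$.

Earlier results on the second question went in the other direction. Lott proved vanishing for free abelian groups and for hyperbolic metrics. Pooya and Wang [14] proved it for torsion-free hyperbolic groups in the presence of a spectral gap. Metric independence of the delocalized torsion was proved for finite conjugacy classes in [11], and under growth and decay hypotheses by Hochs and Saratchandran [8]. The idea of making many powers of an element conjugate was used by Piazza and Schick [13] to produce a divergent delocalized eta invariant.

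Our computation of $\|M\|_{\langle g\rangle}$ uses Thurston's smearing construction and Jungreis' description of efficient cycles [9]. A different way of recovering a hyperbolic metric from a topological minimization problem, based on the spherical volume, is due to Song [20].

Some questions remain. We show that $\|M\|_{\langle g\rangle}$ is finite in variable negative curvature, but we do not know whether it is then positive. The torus bundle computation covers only a class of metrics with slowly varying fibers.

Section 2 contains the definitions and results. The proofs are in Sections 3–5, and Section 6 contains examples.

## 2. Definitions and Statements of Results

Let $M^d$ be a closed connected oriented manifold with $d\ge2$, and put $\Gamma=\pi_1(M)$. We write $\langle g\rangle$ for the conjugacy class of $g\in\Gamma$ and $g^{\mathbb Z}$ for the subgroup generated by $g$.

By a *fundamental cycle* we mean a finite list $c=(a_j,\sigma_j)_j$ of real numbers and singular $d$-simplices such that $\sum a_j\sigma_j$ is a cycle representing $[M]$. A simplex may occur more than once in the list. Put $\|c\|=\sum|a_j|$. The simplicial volume $\|M\|$ is the infimum of $\|c\|$.

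Let $M_g=g^{\mathbb Z}\backslash\widetilde M$. A real singular cochain $u$ on $M_g$ is *finite over $M$* if each singular simplex $\tau$ of $M$ has only finitely many lifts on which $u$ is nonzero. In this case put

$$|u|(\tau)=\sum_{\widetilde\tau}|u(\widetilde\tau)|,$$

where the sum is over the lifts of $\tau$. Such cochains are the cochains of $M$ with values in the local system that has the fibers of $M_g\to M$ as bases. By Poincaré duality, their cohomology in degree $d-1$ is $\mathrm H_1(M_g;\mathbb R)$.

**Definition 1.** A *dual cocycle* for $g$ is a $(d-1)$-cocycle on $M_g$, finite over $M$, which is Poincaré dual to the loop $g$ up to sign. The *length of $g$ with respect to $c$* is

$$l_c(g)=\inf_u\ \frac12\sum_j|a_j|\sum_{i=0}^d|u|(\partial_i\sigma_j), \tag{2.1}$$

where $u$ runs over the dual cocycles for $g$.

If $c$ comes from a triangulation, then $l_c(g)$ is the least $\ell^1$-norm of a real cycle that lies in the dual graph of $M_g$ and is homologous to $g$. The factor $\frac12$ appears because each face belongs to two simplices.

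**Definition 2.** The *delocalized simplicial volume* is

$$\|M\|_{\langle g\rangle}=\lim_{\epsilon\to0^+}\ \sup\{\,l_c(g):\|c\|\le\|M\|+\epsilon\,\}\in[0,\infty].$$

Conjugate elements give isomorphic covers, so this depends only on $\langle g\rangle$.

**Proposition 1.**

1. If $f:M\to M'$ is a homotopy equivalence, then $\|M\|_{\langle g\rangle}=\|M'\|_{\langle f_*g\rangle}$.
2. If $d>2$ and $M$ admits a metric of negative sectional curvature, then $\|M\|_{\langle g\rangle}<\infty$ for all $g$.

Let $m_d$ be the mean value of $|x_1|$ on the unit sphere of $\mathbb R^d$.

**Proposition 2.** Let $M^d$ be a closed oriented hyperbolic manifold with $d>2$. Then for all $g\ne e$,

$$\|M\|_{\langle g\rangle}=\kappa_d\,l(g),\qquad\text{where}\quad\kappa_d=\frac{(d+1)\,m_d\,v_{d-1}}{2\,v_d}.$$

We now recall the analytic invariants of [11]. Give $M$ a Riemannian metric. Let $\widetilde\triangle_p$ be the $p$-form Laplacian on $\widetilde M$ and let $\mathcal F$ be a fundamental domain. For $g\ne e$, put

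$$\operatorname{Tr}_{\langle g\rangle}\big(e^{-t\widetilde\triangle_p}\big)=\sum_{\gamma\in\langle g\rangle}\int_{\mathcal F}\operatorname{tr}\,e^{-t\widetilde\triangle_p}(\gamma m,m)\,d\operatorname{vol}(m).$$

The sum converges absolutely and tends rapidly to zero as $t\to0$. Its limit as $t\to\infty$, if there is one, is the delocalized $L^2$-Betti number $b_{p,\langle g\rangle}(M)$. With

$$\mathcal T_{\langle g\rangle}(t)=\sum_p(-1)^p\,p\,\operatorname{Tr}_{\langle g\rangle}\big(e^{-t\widetilde\triangle_p}\big),$$

the delocalized $L^2$-analytic torsion is

$$\mathcal T_{\langle g\rangle}(M)=-\int_0^\infty\Big(\mathcal T_{\langle g\rangle}(t)-(1-e^{-t})\,\mathcal T_{\langle g\rangle}(\infty)\Big)\frac{dt}t. \tag{2.2}$$

**Proposition 3.** There are a closed oriented $5$-manifold $M$ with torsion-free fundamental group, and an element $g\neq e$, with the following properties.

1. The $L^2$-Betti numbers of $M$ vanish and its Novikov–Shubin invariants are positive.
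2. For every Riemannian metric, $b_{p,\langle g\rangle}(M)$ exists. It equals $1$ if $p\in\{2,3\}$ and $0$ otherwise.
3. For every Riemannian metric $ds^2$, the integral (2.2) converges absolutely, and for $a>0$,
$$\mathcal T_{\langle g\rangle}(M,a^2ds^2)=\mathcal T_{\langle g\rangle}(M,ds^2)-2\ln a.$$

For a finite conjugacy class, property 1 implies that $\mathcal T_{\langle g\rangle}(M)$ is independent of the metric [11]. Thus the finiteness hypothesis in that result cannot be dropped.

The group in Proposition 3 contains $\mathbb Q^\infty$. Nonvanishing also occurs for aspherical manifolds with linear fundamental groups. Let $B$ be a closed oriented hyperbolic surface and let $\rho:\pi_1(B)\to SL(2,\mathbb Z)$ be surjective. Put

$$\Gamma=\mathbb Z^2\rtimes_\rho\pi_1(B),\qquad M=\Gamma\backslash(H^2\times\mathbb R^2).$$

Let $\{q_b\}_{b\in H^2}$ be a smooth $\rho$-equivariant family of inner products of determinant one on $\mathbb R^2$. Together with the hyperbolic metric, it defines a Riemannian metric on $M$. We call this metric *$\epsilon$-slow* if

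$$|d_b\,q_b(x,x)|\le\epsilon\,q_b(x,x)\qquad\text{for all }b\in H^2\text{ and }x\in\mathbb R^2.$$

Section 6 gives $\epsilon$-slow metrics for every $\epsilon>0$.

**Proposition 4.** There is an $\epsilon>0$ such that for every $\epsilon$-slow metric and every primitive vector $g\in\mathbb Z^2\subset\Gamma$, the number $b_{p,\langle g\rangle}(M)$ exists and

$$b_{p,\langle g\rangle}(M)=\frac6{\pi^2}\,|\chi(B)|\binom2{p-1}.$$

## 3. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Orient $M'$ so that $f$ has degree one. If $c=(a_j,\sigma_j)_j$ is a fundamental cycle of $M$, then $f_*c=(a_j,f\sigma_j)_j$ is a fundamental cycle of $M'$ with the same norm. In particular, $\|M\|=\|M'\|$.

The lift $M_g\to M'_{f_*g}$ is bijective on fibers. So a dual cocycle $u$ for $f_*g$ pulls back to a dual cocycle for $g$, and $|f^*u|(\tau)=|u|(f\tau)$. Hence $l_c(g)\le l_{f_*c}(f_*g)$, which gives $\|M\|_{\langle g\rangle}\le\|M'\|_{\langle f_*g\rangle}$. A homotopy inverse gives the opposite inequality.

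Now suppose that $M$ is negatively curved. Let $\operatorname{str}\tau$ denote the geodesic straightening of a simplex $\tau$. Choose a compactly supported closed $(d-1)$-form $\omega$ on $M_g$ which is Poincaré dual to $g$. Then

$$u_\omega(\tau)=\int_{\operatorname{str}\tau}\omega$$

is a dual cocycle. Let $\psi$ be the continuous function on the bundle of tangent hyperplanes of $M$ obtained by summing the absolute value of $\omega$ over all lifts of a hyperplane. Then

$$|u_\omega|(\tau)\le\int_{\operatorname{str}\tau}\psi\,d\operatorname{vol}_{d-1}. \tag{3.1}$$

Straight simplices of a given dimension at least two have uniformly bounded volume [5, Section 1.2]. As $d-1\ge2$, the function $|u_\omega|$ is bounded. So $l_c(g)\le C\|c\|$, with $C$ independent of $c$. ∎

For the rest of this section $M$ is hyperbolic, $d>2$, and $A\subset H^d$ is the axis of $g$. Let $G$ be the full isometry group of $H^d$ and let $\operatorname{or}:G\to\{\pm1\}$ be the orientation character. Normalize the Haar measure so that orbit maps push it forward to the Riemannian volume. Then $\Gamma\backslash G$ has mass $\operatorname{vol}(M)$.

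Let $Y$ be the Killing field of translation along $A$, normalized to have unit length on $A$. We take

$$\omega=\beta\,\iota_Y\,d\operatorname{vol},$$

where $\beta\ge0$ is a function of the distance to $A$, supported in the $r_0$-neighborhood of $A$. We normalize $\beta$ so that $\omega$ has integral $\pm1$ over a hyperplane that crosses $A$. This form is closed and $g$-invariant, and $\int_{M_g}\beta\,d\operatorname{vol}=l(g)$. Hence

$$\int_{M_g}|\omega|\,d\operatorname{vol}\le l(g)\cosh r_0. \tag{3.2}$$

**The upper bound.** We use the following standard facts [16, Chapter 11]; the first is due to Haagerup and Munkholm [6].

- The regular ideal simplices are exactly the simplices of maximal volume.
- A sequence of simplices whose volumes tend to $v_d$ converges, modulo isometries, to a regular ideal simplex.
- In dimensions at least two, volume is continuous on nondegenerate simplices with vertices in $\overline{H^d}$.

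Fix a regular ideal simplex $\Delta_\infty$. The next lemma is essentially the theorem of Jungreis [9]. We recall the argument, since our cycles are lists.

**Lemma 1.** Let $\Phi$ be a bounded $\Gamma$-invariant function of unordered $(d+1)$-tuples in $\overline{H^d}$ which is continuous at each regular ideal simplex. If $c$ runs through fundamental cycles with $\|c\|\to\|M\|$, then

$$\sum_j|a_j|\,\Phi(\operatorname{str}\sigma_j)\longrightarrow\frac1{v_d}\int_{\Gamma\backslash G}\Phi(h\Delta_\infty)\,dh.$$

*Proof.* The signed volumes satisfy $\sum_ja_j\operatorname{vol}(\operatorname{str}\sigma_j)=\operatorname{vol}(M)$, while $\|c\|\to\operatorname{vol}(M)/v_d$. So, apart from a total weight tending to zero, each $\operatorname{str}\sigma_j$ is close to a regular ideal simplex and has orientation $\operatorname{sign}(a_j)$.

Since $M$ is compact, we can pass to a subsequence along which the measures $\sum|a_j|\delta_{\operatorname{str}\sigma_j}$ converge to a measure of mass $\|M\|$ on the regular ideal simplices modulo $\Gamma$. Lift the limit to a measure $\mu$ on $\Gamma\backslash G$ which is right-invariant under the symmetry group $S$ of $\Delta_\infty$.

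Consider a continuous compactly supported function on the space of cooriented nondegenerate $(d-1)$-simplices modulo $\Gamma$, odd under reversal of the coorientation. It defines a bounded cochain, which vanishes on $\partial c$. Therefore its sum over the outward cooriented faces of $h\Delta_\infty$ has $\mu$-integral zero.

A cooriented regular ideal $(d-1)$-simplex is an outward face of exactly one regular ideal $d$-simplex, and reversing the coorientation reflects that simplex in the face. It follows that $\mu$ is invariant under the group $R$ generated by $S$ and the reflections in the faces of $\Delta_\infty$.

If $d\ge4$, the dihedral angle $\arccos(1/(d-1))$ is an irrational multiple of $\pi$. Then $R$ is nondiscrete and Zariski dense, hence dense in $G$, so $\mu$ is a Haar measure.

If $d=3$, then $R$ is a noncocompact lattice. Let $G_0$ and $R_0$ be the orientation-preserving subgroups. An $R_0$-invariant probability measure on $\Gamma\backslash G_0$ induces a $G_0$-invariant probability measure on $\Gamma\backslash G_0\times R_0\backslash G_0$. By Ratner's theorem [17], each ergodic component is either the product measure or is carried by a finite-volume orbit of the diagonal subgroup. In the second case $\Gamma$ would be commensurable with a conjugate of $R_0$, which is impossible because $\Gamma$ is cocompact. So $\mu$ is again a Haar measure. ∎

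Apply Lemma 1 to the function

$$\Phi(\sigma)=\frac12\sum_i\int_{\partial_i\sigma}\psi\,d\operatorname{vol}_{d-1}.$$

It is bounded. It is continuous at a regular ideal simplex, since the faces converge on compact sets and their volumes converge.

The mean value of $\psi$ over the bundle of hyperplanes is $m_d\operatorname{vol}(M)^{-1}\int_{M_g}|\omega|$. By Fubini's theorem, (3.1) and (3.2),

$$\|M\|_{\langle g\rangle}\le\frac{d+1}{2v_d}\,v_{d-1}\,m_d\,l(g)\cosh r_0.$$

Letting $r_0\to0$ gives $\|M\|_{\langle g\rangle}\le\kappa_d\,l(g)$.

**The lower bound.** We must find nearly minimal cycles on which *every* dual cocycle is large. The point is that the faces of a smeared simplex fit together into hyperplanes.

Let $\Delta$ be a compact regular $d$-simplex. Choose $o\in H^d$ and a $\Gamma$-equivariant Borel map $\pi:H^d\to\Gamma o$ that moves points a bounded distance. If $\sigma$ is a straight simplex, let $\pi\sigma$ be the straight simplex spanned by the images of its vertices. We use two observations.

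(a) Right multiplication by the reflection in the $i$-th face of $\Delta$ preserves the Haar measure, fixes that face and reverses $\operatorname{or}$. Hence the integral of $\operatorname{or}(h)\,v(h\,\partial_i\Delta)$ vanishes whenever it converges absolutely. This holds over $G$, and also over $\Gamma\backslash G$ if $v$ is $\Gamma$-invariant.

(b) If $w$ is a $k$-cocycle on straight simplices, then $w\circ\pi-w$ is the coboundary of the prism cochain

$$(y_0,\dots,y_{k-1})\mapsto\sum_i(-1)^i\,w(y_0,\dots,y_i,\pi y_i,\dots,\pi y_{k-1}).$$

Put

$$c_\Delta=\frac1{\operatorname{vol}(\Delta)}\int_{\Gamma\backslash G}\operatorname{or}(h)\,\pi(h\Delta)\,dh.$$

The pair consisting of $\operatorname{or}(h)$ and the projection of $\pi(h\Delta)$ to $M$ takes only finitely many values. We regard $c_\Delta$ as a list with one entry for each value. It is a cycle by (a). Applying (a) and (b) to the volume cocycle shows that it represents $[M]$. Its norm is $\operatorname{vol}(M)/\operatorname{vol}(\Delta)$, which tends to $\|M\|$ as the edge length of $\Delta$ tends to infinity.

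Let $\tau$ be a face of $\Delta$ and let $P$ be the hyperplane containing it. Let $G_P\cong\operatorname{Isom}(P)$ be the subgroup of $G$ preserving each side of $P$, with Haar measure normalized as before. We pull cochains on $M_g$ back to $H^d$.

**Lemma 2.** If $u$ is a dual cocycle and $hP$ crosses $A$ transversely, then

$$\int_{G_P}\operatorname{or}(k)\,u\big(\pi(hk\tau)\big)\,dk=\pm\operatorname{vol}(\tau).$$

*Proof.* After changing the sign of $u$ if necessary, we have $u=u_\omega+\delta v$ with $v$ finite over $M$.

There are finitely many $\Gamma$-orbits of straight simplices with vertices in $\Gamma o$ and diameter below a given bound. On these simplices $u$ and $v$ are therefore bounded, and they vanish outside a bounded neighborhood of $A$. The prism cochain of $u_\omega$ has the same two properties on simplices of bounded diameter.

The hyperplane $hP$ meets any bounded neighborhood of $A$ in a bounded set. So all the integrands are bounded and compactly supported. Observation (a), applied to $\tau\subset P$, now allows us to replace $u\circ\pi$ first by $u_\omega\circ\pi$ and then, using (b), by $u_\omega$. Finally,

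$$\int_{G_P}\operatorname{or}(k)\Big(\int_{hk\tau}\omega\Big)dk=\operatorname{vol}(\tau)\int_{hP}\omega=\pm\operatorname{vol}(\tau).\qquad∎$$

For such $h$ we also have $\int_{G_P}\#(hk\tau\cap A)\,dk=\operatorname{vol}(\tau)$. Thus

$$\int_{G_P}\big|u(\pi(hk\tau))\big|\,dk\ \ge\ \int_{G_P}\#(hk\tau\cap A)\,dk.$$

The groups $G$ and $G_P$ are unimodular, and $g^{\mathbb Z}$ acts freely and properly on the cooriented hyperplanes that cross $A$. Integrating over these hyperplanes modulo $g^{\mathbb Z}$ gives

$$\int_{g^{\mathbb Z}\backslash G}\big|u(\pi(h\tau))\big|\,dh\ \ge\ \int_{g^{\mathbb Z}\backslash G}\#(h\tau\cap A)\,dh=m_d\operatorname{vol}(\tau)\,l(g).$$

The last equality is the Crofton formula [19]. The left side equals $\int_{\Gamma\backslash G}|u|(\pi(h\tau))\,dh$. Summing over the faces of $\Delta$ and taking the infimum over $u$, we obtain

$$l_{c_\Delta}(g)\ \ge\ \frac{(d+1)\,m_d\operatorname{vol}(\tau)}{2\operatorname{vol}(\Delta)}\,l(g). \tag{3.3}$$

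The right side tends to $\kappa_d\,l(g)$ as the edge length tends to infinity. This proves Proposition 2. ∎

## 4. Proof of Proposition 3

We will arrange for $\langle g\rangle\cup\{e\}$ to be a normal subgroup. The delocalized trace is then a difference of two von Neumann traces. The main task is to find a finitely presented group in which this happens.

The module below is in the spirit of P. Hall's examples [7]. The presentation adapts the method used for Steinberg groups in [10].

Let $F$ be the free group on $x$ and $y$. It acts on $W=\bigoplus_{k\in\mathbb Z}\mathbb Q\,w_k$ by

$$xw_k=\big(k+\tfrac12\big)w_k,\qquad yw_k=w_{k+1}.$$

Put $r=xy-yx-y\in\mathbb ZF$. Then $r$ acts on $W$ as zero.

**Lemma 3.** The $\mathbb ZF$-module $W$ is simple. The annihilator of $w_0$ is the left ideal generated by $2x-1$ and the elements $rf$, $f\in F$.

*Proof.* In the ring $\mathbb ZF/(r)$ we have $y^{-k}xy^k=x+k$, so each $x+k$ is a unit. Let $Z$ be the commutative subring generated by the elements $(x+k)^{\pm1}$. It is normalized by $y$, and the whole ring is $\sum_ky^kZ$.

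In $Z/(2x-1)$, the integer $2$ and all odd integers are invertible. Hence this ring is a quotient of $\mathbb Q$. So the cyclic module defined by the stated relations is a quotient of $\bigoplus_ky^k\mathbb Q$, compatibly with the natural map to $W$. It is therefore isomorphic to $W$.

Applying a product of operators $2x-(2j+1)$ to a nonzero vector of $W$, we can obtain a nonzero multiple of some $w_k$. This multiple generates $W$. ∎

**Lemma 4.** There is a finitely presented torsion-free group $V\rtimes\Lambda$ such that $V$ is a nonzero $\mathbb Q$-vector space and $\Lambda$ acts transitively on $V\setminus\{0\}$.

*Proof.* Let $\Lambda_0$ be generated by $F\times F$ and two further elements $s$ and $E$. Write $E(f)=(f,1)E(f,1)^{-1}$, and impose the relations

$$s^2=1,\qquad s(f,f')s=(f',f),\qquad [E,(f,f)]=1,\qquad E(xy)E(yx)^{-1}E(y)^{-1}=1.$$

It suffices to impose these on generators of $F$, so $\Lambda_0$ is finitely presented. It acts on $V=W\oplus W$ by

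$$(f,f')(a,b)=(fa,f'b),\qquad s(a,b)=(b,a),\qquad E(a,b)=(a+b,b).$$

Products of the elements $E(f)^{\pm1}$ add an arbitrary $\mathbb ZF$-multiple of $b$ to $a$. Since $W$ is simple, such products and $s$ carry any nonzero vector to $(w_0,0)$.

By the Rips construction [18], there is an exact sequence $1\to K\to\Lambda\to\Lambda_0\to1$ in which $\Lambda$ is finitely presented and torsion-free, and $K$ is finitely generated. Let $\Lambda$ act on $V$ through $\Lambda_0$. Then $V\rtimes\Lambda$ is torsion-free. It remains to find a finite presentation.

Adjoin to $\Lambda$ a generator $v$ which commutes with the generators of $K$. Since $K$ is normal in $\Lambda$, it centralizes the normal closure of $v$. So $\Lambda_0$ acts on that normal closure, and we write the action with a dot. Impose the further relations

$$(1,x)\cdot v=(1,y)\cdot v=E\cdot v=v,\qquad [v,s\cdot v]=1,$$

$$E\cdot(s\cdot v)=v\,(s\cdot v),\qquad ((x,1)\cdot v)^2=v.$$

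The resulting finitely presented group is $N\rtimes\Lambda$, where $N$ is the normal closure of $v$. There is an equivariant homomorphism $N\to V$ that sends $v$ to $(w_0,0)$.

Put $v_1(f)=(f,1)\cdot v$ and $v_2(f)=s\cdot v_1(f)$. Conjugating $E$ by $(f_1,f_2)$ gives $E(f_1f_2^{-1})$. Applying elements of $F\times F$ to the relations therefore gives, for all $f,f'\in F$,

$$[v_1(f),v_2(f')]=1,\qquad E(f)\cdot v_1(f')=v_1(f'),\qquad E(f)\cdot v_2(f')=v_1(ff')\,v_2(f').$$

So the subgroup generated by the elements $v_i(f)$ is $\Lambda_0$-invariant, and hence equals $N$.

Apply $E(f)$ to the relation $[v_1(f'),v_2(1)]=1$. This shows that $v_1(f')$ commutes with $v_1(f)v_2(1)$, and hence with $v_1(f)$. Applying $s$ gives the same for $v_2$. Thus $N$ is abelian.

Extend $v_1$ to an additive map $\mathbb ZF\to N$. Its kernel is a left ideal containing $2x-1$. Applying the last relation of $\Lambda_0$ to $v_2(f)$ shows that the kernel also contains $rf$. By Lemma 3, $v_1$ and $v_2$ define a surjection $V\to N$. Its composition with $N\to V$ is the identity, so $N\cong V$. ∎

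Let $M_0$ be a closed oriented $4$-manifold with fundamental group $V\rtimes\Lambda$. Put $M_1=M_0\times S^1$ and $\Gamma=\pi_1(M_1)$. Choose a nonzero element $g\in V$. Then $V$ is normal in $\Gamma$ and

$$\langle g\rangle=V\setminus\{0\}. \tag{4.1}$$

Represent $g$ by an embedded circle in $M_1$, with tubular neighborhood $S^1\times D^4$. Define

$$M=\big(M_1\setminus(S^1\times D^4)\big)\cup_{S^1\times S^3}\big(S^1\times(\mathbb CP^2\setminus D^4)\big).$$

Collapsing each copy of $\mathbb CP^1$ to a point gives a degree-one map $M\to M_1$, which is an isomorphism on fundamental groups.

By Poincaré duality, a degree-one map is split surjective on the $\mathbb Z\Gamma$-chain complexes, up to homotopy [22, Chapter 2]. By excision, its mapping cone is that of $S^1\times S^2\to S^1$, with coefficients in $\mathbb Z\Gamma$. Hence

$$C_*(\widetilde M)\simeq C_*(\widetilde M_1)\oplus\big(\mathbb Z\Gamma\xrightarrow{\,1-g\,}\mathbb Z\Gamma\big), \tag{4.2}$$

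where the last complex lies in degrees $3$ and $2$.

Fix any Riemannian metric on $M$. Let $\theta_p(t)$ and $\overline\theta_p(t)$ be the von Neumann traces of the $p$-form heat operators on $\widetilde M$ and on $V\backslash\widetilde M$, with respect to $\Gamma$ and $\Gamma/V$. The heat kernel of $V\backslash\widetilde M$ is the sum of the $V$-translates of the heat kernel of $\widetilde M$. So (4.1) gives

$$\operatorname{Tr}_{\langle g\rangle}\big(e^{-t\widetilde\triangle_p}\big)=\overline\theta_p(t)-\theta_p(t). \tag{4.3}$$

The large-time limits of these traces are the $L^2$-Betti numbers of the two covers. The limits are approached at a polynomial rate if the Novikov–Shubin invariants are positive. Both invariants can be computed from any chain homotopy equivalent finite complex [12, Chapters 1 and 2].

For a product metric on $M_1$, both covers have a factor of $\mathbb R$, so their heat traces are $O(t^{-1/2})$. The first summand of (4.2) therefore has vanishing $L^2$-Betti numbers and positive Novikov–Shubin invariants, over both $\Gamma$ and $\Gamma/V$.

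Over $\Gamma$, the second summand is $L^2$-acyclic with Novikov–Shubin invariant $1$, since $g$ has infinite order. Over $\Gamma/V$, its differential is zero. Hence for some $\alpha>0$,

$$\theta_p(t)=O(t^{-\alpha}),\qquad\overline\theta_p(t)=\delta_{p,2}+\delta_{p,3}+O(t^{-\alpha})\qquad\text{as }t\to\infty.$$

Together with (4.3), this proves parts 1 and 2 and the convergence of (2.2).

Finally, $\mathcal T_{\langle g\rangle}(\infty)=2-3=-1$. Multiplying the metric by $a^2$ replaces $\mathcal T_{\langle g\rangle}(t)$ by $\mathcal T_{\langle g\rangle}(t/a^2)$. So (2.2) changes by

$$-\int_0^\infty\Big(\mathcal T_{\langle g\rangle}(t/a^2)-\mathcal T_{\langle g\rangle}(t)\Big)\frac{dt}t=2\,\mathcal T_{\langle g\rangle}(\infty)\ln a=-2\ln a.\qquad∎$$

## 5. Proof of Proposition 4

Since $\rho$ is surjective, $\langle g\rangle$ is the set of primitive vectors in $\mathbb Z^2$. This set has density $6/\pi^2$. We will show that the heat kernel spreads evenly enough along the fibers to detect this density.

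**Fourier transform along the fibers.** Consider forms on $H^2$ with values in $\Lambda^*(\mathbb R^2)^*$, equipped with the metric induced by $q_b$. Let $d$ be the exterior derivative along $H^2$ and put $D=d+d^*$. We call a form even or odd according to its degree along $H^2$, and write $u_{ev}$ for the even part of $u$.

The bottom of the spectrum of $H^2$ is $\frac14$. In degree zero we have $|d|u||\le|du|+C\epsilon|u|$, and the Hodge star reduces degree two to degree zero. Since $D$ exchanges even and odd forms, for small $\epsilon$ we obtain

$$\|Du\|\ge\tfrac13\|u_{ev}\|. \tag{5.1}$$

It follows that $\operatorname{Ker}(D)$ consists of odd forms, and that the rest of the spectrum of $D$ lies outside $(-\frac13,\frac13)$. By the $L^2$-index theorem [1], the part of $\operatorname{Ker}(D)$ in total degree $p$ has $\pi_1(B)$-dimension

$$\beta_p=|\chi(B)|\binom2{p-1}.$$

For $\xi\in(\mathbb R^2)^*$, let $|\xi|_b$ be its $q_b$-norm and put $c(\xi)=i(\xi\wedge-\,\iota_{\xi^\sharp})$. The Fourier transform in $\mathbb R^2$ decomposes the Laplacian of $\widetilde M$ into the operators

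$$(D+c(\xi))^2=D^2+X(\xi)+|\xi|_b^2,\qquad X(\xi)=Dc(\xi)+c(\xi)D.$$

These are essentially self-adjoint on compactly supported smooth forms [3].

As $d$ anticommutes with $\xi\wedge$, the operator $X(\xi)$ is the sum of $-i\{d,\iota_{\xi^\sharp}\}$ and its adjoint. So it is a bundle map which is linear in $\xi$, exchanges even and odd forms, and satisfies $|X(\xi)|\le C\epsilon|\xi|_b$.

Put $s=\sqrt t\ge1$ and

$$Q=Q_{s,\xi}=s^2D^2+sX(\xi)+|\xi|_b^2=t\,\big(D+c(\xi/s)\big)^2.$$

Let $U\subset H^2$ be a bounded fundamental domain for $\pi_1(B)$. Let $F_s(\xi)$ be the trace of $1_U\,e^{-Q}\,1_U$ in total degree $p$, and let $G_s$ be the inverse Fourier transform of $F_s$. Then

$$\operatorname{Tr}_{\langle g\rangle}\big(e^{-t\widetilde\triangle_p}\big)=\sum_{v\ \text{primitive}}s^{-2}G_s(v/s),\qquad\lim_{s\to\infty}F_s(0)=\beta_p. \tag{5.2}$$

The main step is the following estimate.

**Lemma 5.** If $\epsilon$ is small enough, then $F_s$ is of class $C^3$ and

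$$|\partial^\alpha F_s(\xi)|\le C(1+|\xi|)^{-4}\qquad\text{for }|\alpha|\le3,$$

with $C$ independent of $s\ge1$.

Differentiation in $\xi$ produces coefficients that grow exponentially on $H^2$. To control them, we need a Combes–Thomas estimate [4] that is uniform in $s$.

Put $\lambda=(1+|\xi|_b^2)^{1/2}$. The function $\ln\lambda$ is $\epsilon$-Lipschitz on $H^2$. Let $\Theta$ be multiplication by $(s^2+\lambda^2)^{1/2}$ on even forms and by $\lambda$ on odd forms. Let $z$ lie on the contour

$$\mathcal C=\{-1+ye^{\pm i\pi/4}:y\ge0\},$$

and put $R=(Q-z)^{-1}$.

**Lemma 6.** There are universal constants $\delta,C>0$ with the following property. If $\epsilon\le\delta$ and $\phi$ is a $\delta$-Lipschitz function on $H^2$, then

$$\|e^\phi\,\Theta R\,\Theta\,e^{-\phi}\|\le C\qquad\text{for all }s\ge1,\ \text{all }\xi,\ \text{and all }z\in\mathcal C.$$

*Proof.* By truncation, we may assume that $\phi$ is bounded. From (5.1),

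$$|s\langle Xu,u\rangle|\le C\epsilon\,s\|Du\|\,\|\lambda u\|.$$

So the form domain of $Q$ is $\operatorname{Dom}(D)\cap\operatorname{Dom}(\lambda)$.

Let $\Pi$ be the orthogonal projection onto $\operatorname{Ker}(D)$. Put $D_\phi=e^\phi De^{-\phi}$ and $\Pi_\phi=e^\phi\Pi e^{-\phi}$. Then $\|D_\phi-D\|\le\delta$, and $\Pi_\phi$ is the Riesz projection of $D_\phi$ for the circle of radius $\frac16$ around $0$. The same reasoning applies to $-\phi$ and, after truncation, to $\pm\phi+\ln\lambda$. Hence

$$\|\Pi_{\pm\phi}-\Pi\|\le C\delta,\qquad\|\lambda\,\Pi_{\pm\phi}\,\lambda^{-1}-\Pi\|\le C\delta. \tag{5.3}$$

Let $f$ be compactly supported and put $u=e^\phi Re^{-\phi}f$. Write $u=u'+u''$, where $u'=\Pi_\phi u$. By (5.3), $\|\Pi u''\|\le C\delta\|u''\|$. The spectral gap then gives

$$\|u_{ev}\|\le\|u''\|\le C\|D_\phi u''\|=C\|D_\phi u\|. \tag{5.4}$$

We test the equation for $u$ against

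$$w=u''+\Pi_{-\phi}u'.$$

We have $w_{ev}=u_{ev}$ and $w-u=(\Pi_{-\phi}-\Pi_\phi)\Pi_\phi u$. Therefore

$$\|w-u\|\le C\delta\|u\|,\qquad\|\lambda(w-u)\|\le C\delta\|\lambda u\|.$$

Also $D_{-\phi}w=D_{-\phi}u''$, so (5.4) gives

$$\|D_{-\phi}w-D_\phi u\|\le C\delta\|D_\phi u\|.$$

In particular, $w$ lies in the form domain, and

$$\langle f,w\rangle=s^2\langle D_\phi u,D_{-\phi}w\rangle+s\langle Xu,w\rangle+\langle\lambda u,\lambda w\rangle-ye^{\pm i\pi/4}\langle u,w\rangle.$$

Put

$$\mathcal E=s^2\|D_\phi u\|^2+\|\lambda u\|^2+y\|u\|^2.$$

Since $X$ exchanges even and odd forms, (5.4) gives

$$|s\langle Xu,w\rangle|\le C\epsilon s\,\|u_{ev}\|\,\big(\|\lambda u\|+\|\lambda w\|\big)\le C\delta\,\mathcal E.$$

Thus

$$\langle f,w\rangle=s^2\|D_\phi u\|^2+\|\lambda u\|^2-ye^{\pm i\pi/4}\|u\|^2+O(\delta\mathcal E).$$

The main term has absolute value at least a fixed positive multiple of $\mathcal E$. So for small $\delta$,

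$$\mathcal E\le C\|\Theta^{-1}f\|\,\|\Theta w\|.$$

By (5.4), both $\|\Theta u\|^2$ and $\|\Theta w\|^2$ are at most $C\mathcal E$. Hence $\|\Theta u\|\le C\|\Theta^{-1}f\|$. ∎

*Proof of Lemma 5.* Take $\epsilon\le\delta/20$. Fix $b_0\in U$ and let $r$ be the distance from $b_0$. For $|a|\le10\epsilon$ and $0\le k\le8$, let $\mathcal H_{a,k}$ be the space with norm $\|e^{ar}\lambda^ku\|$. By Lemma 6, $\Theta R\Theta$ is uniformly bounded on each of these spaces. From now on, constants may depend on the metric.

If $u=R\Theta f$, then

$$s^2D^2u=\Theta f-(sX+|\xi|_b^2-z)u.$$

On a bounded neighborhood of $U$, the function $\lambda$ is comparable to $1+|\xi|$ and $\Theta\le Cs(1+|\xi|)$. Interior elliptic estimates therefore bound $u$ in the second Sobolev norm on $U$. In dimension two, the inclusion of this Sobolev space into $L^2$ is Hilbert–Schmidt. Hence

$$\|1_UR\,\Theta\|_{HS(\mathcal H_{a,k},\,L^2)}\le C(1+|\xi|^2+|z|)(1+|\xi|)^{-k}. \tag{5.5}$$

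Taking adjoints, $\Theta R\,1_U$ maps $L^2$ to $\mathcal H_{10\epsilon,0}$ with Hilbert–Schmidt norm at most $C(1+|\xi|^2+|z|)$.

The operator $Q$ is a quadratic polynomial in $\xi$. Its derivatives in the coordinate directions $\eta,\eta'$ are the bundle maps

$$sX(\eta)+2\langle\xi,\eta\rangle_b\qquad\text{and}\qquad2\langle\eta,\eta'\rangle_b.$$

We have $|\eta|_b\le Ce^{\epsilon r}$, and $X(\eta)$ exchanges even and odd forms. So if $L$ is one of these derivatives, then pointwise

$$|\Theta^{-1}L\,\Theta^{-1}|\le Ce^{2\epsilon r}, \tag{5.6}$$

uniformly in $s$ and $\xi$.

For fixed $s$, the resolvent identity between two values of $\xi$ holds on $\mathcal H_{a,0}$ when $a\ge2\epsilon$, by essential self-adjointness. Each use of it lowers $a$ by $2\epsilon$. Starting from $a=10\epsilon$, we can iterate it four times. Together with (5.5), this shows that $1_UR^5\,1_U$ is $C^3$ in $\xi$ for the trace norm.

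Its derivatives of order at most three are sums of terms

$$1_U\,R\,L_1\,R\,L_2\cdots L_j\,R\,1_U,$$

in which four of the $L_i$ are the identity and at most three are derivatives of $Q$. Write such a term as

$$(1_UR\,\Theta)\,(\Theta^{-1}L_1\Theta^{-1})\,(\Theta R\,\Theta)\cdots(\Theta^{-1}L_j\Theta^{-1})\,(\Theta R\,1_U).$$

If $L_i$ is the identity, then $\Theta^{-2}\le\lambda^{-2}$, so that factor raises $k$ by $2$. If $L_i$ is a derivative, then by (5.6) that factor lowers $a$ by $2\epsilon$. Thus the product of the middle factors maps $\mathcal H_{10\epsilon,0}$ to $\mathcal H_{0,8}$ with uniformly bounded norm. By (5.5), the trace norm of the term is at most

$$C(1+|\xi|^2+|z|)^2(1+|\xi|)^{-8}\le C(1+|z|)^2(1+|\xi|)^{-4}.$$

Finally, $e^{-Q}$ is a constant multiple of $\int_{\mathcal C}e^{-z}R^5\,dz$, and $e^{-z}$ decays exponentially along $\mathcal C$. The lemma follows. ∎

By Lemma 5, uniformly in $s\ge1$,

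$$|G_s(x)|\le C(1+|x|)^{-3},\qquad|\nabla G_s(x)|\le C,\qquad\int_{\mathbb R^2}G_s=F_s(0).$$

Let $\mu$ be the Möbius function. Möbius inversion in (5.2) gives

$$\operatorname{Tr}_{\langle g\rangle}\big(e^{-t\widetilde\triangle_p}\big)=\sum_{n=1}^\infty\frac{\mu(n)}{n^2}\left[\Big(\frac ns\Big)^2\sum_{v\in\mathbb Z^2\setminus\{0\}}G_s\Big(\frac{nv}s\Big)\right].$$

The bracket is bounded uniformly in $n$ and $s$. For fixed $n$, it is a Riemann sum whose difference from $\int G_s$ tends to zero as $s\to\infty$. Hence it tends to $\beta_p$. By dominated convergence,

$$b_{p,\langle g\rangle}(M)=\beta_p\sum_{n=1}^\infty\frac{\mu(n)}{n^2}=\frac6{\pi^2}\,\beta_p.\qquad∎$$

## 6. Examples

**Proposition 1.** If $g$ has finite order, then its class in $\mathrm H_1(M_g;\mathbb R)$ is zero. So the zero cochain is a dual cocycle, and $\|M\|_{\langle g\rangle}=0$.

**Proposition 2.** For $d=3$ we have $m_3=\frac12$ and $v_2=\pi$. The formula for the simplicial volume and its delocalized version are then

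$$\|M\|=\frac{\operatorname{vol}(M)}{v_3},\qquad\|M\|_{\langle g\rangle}=\frac{\pi\,l(g)}{v_3}.$$

Inequality (3.3) also holds for $d=2$. There $\operatorname{vol}(\tau)$ tends to infinity while $\operatorname{vol}(\Delta)$ stays bounded. So $\|M\|_{\langle g\rangle}=\infty$ for every $g\ne e$ on a hyperbolic surface, where lengths are not determined by the topology.

**Proposition 3.** One can replace $\mathbb CP^2$ by any closed simply-connected smooth $4$-manifold $Y$. The second summand of (4.2) is then repeated $b_2(Y)$ times, and $b_{2,\langle g\rangle}(M)=b_2(Y)$ for every metric. So every nonnegative integer occurs, with the same torsion-free group and conjugacy class.

**Proposition 4.** Let $B$ have genus two. Choose two disjoint simple closed curves whose union does not separate $B$. Recording successive crossings of these curves defines a surjection from $\pi_1(B)$ onto the free group of rank two. Define $\rho$ by sending its generators to

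$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

Choose a hyperbolic metric in which both curves are short geodesics, so that they have wide disjoint collars [2]. Outside the collars the flat $\mathbb R^2$-bundle is trivial, and we give it the standard inner product. Across each collar, we move slowly along a path of inner products of determinant one, from the standard one to its image under the monodromy.

For sufficiently wide collars, the resulting metric is $\epsilon$-slow. The $4$-manifold $M$ is closed and aspherical. Its fundamental group is torsion-free, and it is linear because it embeds in $(\mathbb Z^2\rtimes SL(2,\mathbb Z))\times\pi_1(B)$. For primitive $g\in\mathbb Z^2$,

$$b_{1,\langle g\rangle}(M)=b_{3,\langle g\rangle}(M)=\frac{12}{\pi^2},\qquad b_{2,\langle g\rangle}(M)=\frac{24}{\pi^2}.$$
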